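\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hn}{hn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{K-stability of general complete intersections in Grassmannians and other Fano manifolds}
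\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that a general Fano complete intersection of hypersurfaces of degrees at least two in the Grassmannian $G(k,N)$, $17\le k\le N/2$, is K-stable, and so K\"ahler--Einstein. There is no restriction on the codimension or on the index, and for large $N$ it is enough that $k\ge7$. The proof rests on a Bertini theorem for K-stability, which applies to general hypersurfaces of degree at least nine in any K-semistable Fano manifold. Linear sections are not covered.
\end{abstract}

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS,T15}. The condition involves every degeneration of the manifold, and it is hard to check even for the most familiar varieties.

Arezzo and Della Vedova \cite{ADV} studied it for complete intersections in a polarized manifold. They computed the Futaki invariant of the degenerations induced by automorphisms of the ambient space. In a Grassmannian they found it positive for a fixed one-parameter subgroup and general equations, and they took this as evidence that general Fano complete intersections in Grassmannians are K-stable. To prove stability one must also control the test configurations in which the Grassmannian itself degenerates.

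Much more is known when the ambient space is $\mathbb P^n$; see for instance \cite{AGP,AZ}. Campo, DeVleming and Duarte Guerreiro \cite{CDG} have recently shown that the general Fano complete intersection in $\mathbb P^n$ is K-polystable. Their induction by cyclic covers uses that a hyperplane is again a projective space, and this has no analogue in a Grassmannian. Our main result is the following.

\begin{thm}\label{thm:grass}
Let $2\le k\le N/2$, and let $X\subset G(k,N)$ be a general complete intersection of $s\ge1$ hypersurfaces of Pl\"ucker degrees $d_1,\dots,d_s\ge2$, with $\sum d_i<N$.
\begin{enumerate}
\item[(a)] If $k\ge17$, then $X$ is K-stable, hence K\"ahler--Einstein.
\item[(b)] There is an absolute constant $N_0$ such that for $N\ge N_0$ the same holds in each of the following cases: $k\ge7$; $k\ge4$ and all $d_i\ge3$; all $d_i\ge5$.
\end{enumerate}
\end{thm}

We add one equation at a time. The intermediate varieties are not homogeneous, so we need a criterion for K-stability to pass from an arbitrary K-semistable manifold to a general hypersurface. This is Theorem \ref{thm:criterion}. Its only other hypothesis is that there are enough sections of low degree, and from degree nine on this is automatic.

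\begin{thm}\label{thm:bertini}
Let $M$ be a K-semistable Fano manifold with $-K_M\sim rL$ and $L$ very ample. If $d_1,\dots,d_s\ge9$ and $\sum d_i<r$, then the intersection of general members of $|d_1L|,\dots,|d_sL|$ is K-stable.
\end{thm}

This applies in particular to every Grassmannian. The proof also shows that the obstruction of Li and Sun \cite{LS} to small cone angles is the only one along a general divisor; compare \cite{ZZ}.

\begin{cor}\label{cor:angle}
Let $M$ be as in Theorem \ref{thm:bertini}, of dimension $n$, and let $X\in|dL|$ be general, with $9\le d<r$. For rational $c\in(0,1)$, the pair $(M,cX)$ is K-stable if and only if $c<1-\frac{r-d}{nd}$.
\end{cor}

Here is the idea. Suppose that a valuation destabilizes the generic hypersurface. It depends on the coefficients of the equation, and we differentiate it with respect to them. This technique goes back to Ein--K\"uchle--Lazarsfeld \cite{EKL} and, for subvarieties of general hypersurfaces, to Clemens, Ein and Voisin (see \cite{V}). It yields a large space of vector fields on the degenerate ambient variety. Two inequalities from the recent preprint \cite{XZ} of Xu and Zhuang force many of these fields to point in one direction. A study of the poles of that direction shows that the degenerate ambient variety is a cone over the degenerate hypersurface. This contradicts a minimal choice of the degeneration, made in the style of Langton \cite{La}.

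We say nothing about equations of degree one (see Remark \ref{rem:linear}), about zero loci of bundles of higher rank, or about special smooth members of these families.

\section{Preliminaries}\label{sec:pre}

Throughout, $M$ is a K-semistable complex Fano manifold of dimension $n$, $L$ is very ample, $-K_M\sim rL$, and $2\le d<r$. Thus $d\le n$ and $r\le n+1$. Put $R=\bigoplus R_m=\bigoplus H^0(M,mL)$.

For a filtration $w$ of a section ring, $S(w)$ is the limit as $m\to\infty$ of the average of $w/m$ over a compatible basis in degree $m$. Any two filtrations have a common compatible basis. A divisorial valuation is a positive rational multiple of the order along a prime divisor on a birational model. It defines subspaces $F_u^\mu R_m=\{u\ge\mu\}$ and a bigraded ring $\gr_uR$. We call $m$ the \emph{degree} and $\mu$ the \emph{weight}. The log discrepancy of $u$ is $A(u)$.

Let $(M,\Delta)$ be a log Fano pair with $-(K_M+\Delta)\sim_{\mathbb Q}\lambda L$, and set
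\[
\beta_{M,\Delta}(u)=A(u)-u(\Delta)-\lambda S(u).
\]
The pair is K-semistable, respectively K-stable, if and only if $\beta\ge0$, respectively $\beta>0$, on all divisorial valuations \cite{Fu,Li,BX}. We use three facts, which hold for all log Fano pairs.

\begin{enumerate}
\item[(F1)] If $(M,\Delta)$ is not K-stable, there are a divisorial valuation $u$ and an effective $\mathbb Q$-divisor $B$, proportional to $L$ and possibly zero, such that $(M,\Delta+B)$ is K-semistable, $u(B)=0$ and $\beta_{M,\Delta+B}(u)=0$. Indeed, take $u$ computing the stability threshold, and $B$ as in \cite[Theorems 1.2 and 1.8]{LXZ}.
\item[(F2)] If $(M,\Delta)$ is K-semistable and $\beta(u)=0$, then $\gr_uR$ is finitely generated and defines a special degeneration $(M_0,\Delta_0)$, which is K-semistable \cite{BX,LWX}. Every K-semistable pair degenerates specially to a K-polystable one \cite{LWX}, and the latter has reductive automorphism group \cite{ABHX}.
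\item[(F3)] K-stability is Zariski open in families \cite{BL,LXZ}.
\end{enumerate}

\begin{rem}\label{rem:cone}
In (F2), $L$ extends to a $\mathbb Q$-Cartier Weil divisor on the test configuration and restricts to such a divisor $L_0$ on $M_0$, with $-K_{M_0}\sim rL_0$. By \cite[Corollary 5.25]{KM} and Kawamata--Viehweg vanishing, $P=\gr_uR$ is the section ring of $L_0$. So $Y=\Spec P$ is normal, and its smooth locus has a nowhere vanishing top form $\Omega$, homogeneous of degree $r$.

Let $w=a\ord_F$ be a divisorial valuation of the function field of $Y$ which is homogeneous for the degree. It need not have a centre on $Y$. Put $A(w)=a(1+\ord_F\Omega)$. Then
\begin{equation}\label{eq:star}
A(w)-w(\Delta_0)\ge\lambda S(w),
\end{equation}
where $w(\Delta_0)$ is computed from homogeneous equations in $P$. For valuations induced from $M_0$ this is K-semistability. The general case follows, because adding $\kappa m$ to $w$ on $P_m$ adds $\kappa\lambda$ to both sides.
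\end{rem}

On $M_0$ we normalize degrees of sheaves and divisors by $\deg\cE=c_1(\cE)L_0^{n-1}/L_0^n$. Let $g:M_0\dashrightarrow W$ be a dominant rational map with connected fibres to a smooth projective variety of dimension $e>0$, and let $\cF\subset T_{M_0}$ be its foliation. For divisible $m$, let $\cE_m$ be the direct image of $\cO(mL_0)$ from a resolution of $g$. Slopes on $W$ are taken against the push-forward of $L_0^{n-1}/L_0^n$. For $h\in P_m=H^0(W,\cE_m)$, let $\hn(h)$ be the largest $\mu$ such that $h$ is a section of a subsheaf with $\mu_{\min}\ge\mu$. This is a multiplicative filtration, and $\hn\ge0$. In our normalization, \cite[Theorem 1.3]{XZ} gives the following.

\begin{thm}[Xu--Zhuang]\label{thm:XZ}
\begin{enumerate}
\item[(1)] $S(\hn)\ge e/n$.
\item[(2)] If $\mu_{\min}(\cF)\ge0$, $h\in P_m$ and $(M_0,\frac rm\dv h)$ is log canonical, then $\frac rm\hn(h)\le\deg(T_{M_0}/\cF)$.
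\end{enumerate}
\end{thm}

Finally we introduce the generic hypersurface. Take a basis $f_i$ of $R_d$ and indeterminates $a_i$. Let $\Bbbk$ be an algebraic closure of $\mathbb C(a_1,a_2,\dots)$ and put $f=\sum a_if_i$. From now on we extend scalars to $\Bbbk$, which is abstractly isomorphic to $\mathbb C$, and write $X=\{f=0\}$. By (F3), if $X$ is K-stable then so is the general member of $|dL|$.

\begin{defn}\label{defn:enough}
The triple $(M,L,d)$ \emph{has enough sections} if there are an integer $j\ge1$ and a number $\tau$ with
\[
\text{(i)}\quad 2j<d,\ \ \tau=d/2,\qquad\text{or}\qquad\text{(ii)}\quad d=2,\ \ j=1,\ \ \tau=2/3,
\]
such that every divisorial valuation $u$ with $u(f)=d$ and $A(u)\le r$ satisfies
\[
\dim R_j/F^\tau_uR_j\ \ge\ \frac r\tau\,(n+2)^2 .
\]
\end{defn}

\section{The case of a pair $(M,cX)$}\label{sec:pair}

Let $c\in(0,1)$ be rational and let $B\ge0$ be proportional to $L$. Suppose that $(M,cX+B)$ is a K-semistable log Fano pair, and that $u$ is a divisorial valuation with $\beta(u)=0$ and $u(B)=0$. Here $0<\lambda\le r-cd$. Since $M$ is K-semistable,
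\[
rS(u)\le A(u)=c\,u(f)+\lambda S(u).
\]
It follows that
\begin{equation}\label{eq:b}
u(f)\ge dS(u)>0,\qquad A(u)\le\frac rd\,u(f).
\end{equation}
We rescale $u$ so that $u(f)=d$, and then $A(u)\le r$. Let $P$, $Y$, $M_0$ be as in Remark \ref{rem:cone}, and let $t\in P_d$ be the initial form of $f$.

\begin{thm}\label{thm:cone}
If $(M,L,d)$ has enough sections, then $P$ has a derivation $\xi$ of degree $-d$ with $\xi t=1$. Moreover
\begin{equation}\label{eq:angle}
1-c\le\frac{\lambda}{(n+1)d}.
\end{equation}
\end{thm}

The proof uses the lemmata of Section \ref{sec:lemmata}, for which we now fix notation. Put $\rho=\lambda/n$. All weights of $P$ are nonnegative, and we fix $x_0\in P_1\setminus\{0\}$ of weight zero. We write $P_m^{<\mu}$ for the part of weight less than $\mu$. Since $u(B)=0$, we have $\Delta_0=c\dv t+\epsilon\dv\sigma$, where $\epsilon\ge0$ and $\sigma$ has weight zero.

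A derivation of $P$ is \emph{negative} if it has degree zero and is a sum of components of negative weight. It is then locally nilpotent, and it kills $x_0$ and $\sigma$. Let $\fl$ be the Lie algebra of negative derivations that kill $t$.

The \emph{rank} of a space $\fa$ of negative derivations is the dimension of its span over the function field of $Y$. As $\fa$ kills $x_0$, this is also the rank of the subsheaf $\cN_\fa\subset T_{M_0}$ generated by $\fa$. We call $\fa$ \emph{affine} if its elements commute and $\theta\theta't=0$ for all $\theta,\theta'\in\fa$. In that case we set
\[
\nu_\fa(h)=\max\{q:\ \theta_1\cdots\theta_qh\ne0\text{ for some }\theta_1,\dots,\theta_q\in\fa\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $V=P_j^{<\tau}$, so that $\dim V\ge\frac r\tau(n+2)^2$. In case (i) put $x=x_0^{d-j}$. In case (ii) let $x$ be any nonzero element of $V$. In both cases $xV\subset P_d^{<d-\tau}$.

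\smallskip\noindent\emph{Step 1: a large affine space.} Let $\fn$ be the space given by Lemma \ref{lem:derivations}. Its elements lower weights by more than $\tau$, so they kill $V$ and $x$. The map $\theta\mapsto\theta t$ sends $\fn$ to $P_d^{<d-\tau}$, whose dimension is at most $\dim\fn$. Therefore
\[
\fb=\{\theta\in\fn:\theta t\in xV\}
\]
has dimension at least $\dim V$. We have $\theta'\theta t=0$ for $\theta\in\fb$ and $\theta'\in\fn$, so $[\fb,\fb]\subset\fl$.

Choose a maximal family $\theta_1,\dots,\theta_p\in\fb$ which commute and are independent over the function field. Then $p\le r/\tau$ by Lemma \ref{lem:derivations}. Let $\fc$ be their centralizer in $\fb$. By maximality, each element of $\fc$ has the form $\sum\varphi_i\theta_i$, and the $\varphi_i$ are killed by all the $\theta_l$. So $\fc$ is affine of rank $p$. By Lemma \ref{lem:aut},
\[
\dim\fc\ge\dim\fb-p\dim\fl\ge p(n+2)^2-p\,\frac{n(n+2)}2>p\,\frac{(n+2)(n+3)}2 .
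\]
Let $\fa=\fa_x$ be a nonzero subspace of $\fc$ maximizing $\dim\fa/\rk\fa$. By Lemma \ref{lem:slope}, $\mu=\mu_{\min}(\cN_\fa)\ge2\rho$.

\smallskip\noindent\emph{Step 2: the rank is one.} Lemma \ref{lem:leaves} gives
\[
\rk\fa-c\le\frac{\rho}{\mu}\rk\fa\le\frac12\rk\fa .
\]
As $c<1$, the rank is one. Since $\dim\fa>\dim\fl$, some element of $\fa$ does not kill $t$, and hence no nonzero element does.

The rational vector field $\xi_x=\theta/\theta t$ on $Y$ does not depend on $\theta\in\fa\setminus\{0\}$. Let $\Gamma_x$ be its polar divisor. Write $\fa t=xV_x$ with $V_x\subset V$, and let $\Phi_x$ be the fixed part of the linear system $V_x$. Its mobile part has degree $\deg\cN_\fa=\mu$. Hence
\begin{equation}\label{eq:fixed}
\Gamma_x\le\dv x+\Phi_x,\qquad\deg\Phi_x=j-\mu<j .
\end{equation}
In particular $a=d-\deg\Gamma_x\ge\mu\ge2\rho$. By Lemma \ref{lem:poles},
\begin{equation}\label{eq:half}
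\lambda S(\nu_\theta)\le\frac{\lambda}{(n+1)a}<\frac12 .
\end{equation}

\smallskip\noindent\emph{Step 3: the poles.} Let $E$ be a component of $\Gamma_x$, of multiplicity $e$. Lemma \ref{lem:poles} says that
\[
1-e\ge\lambda S(\ord_E)-e\lambda S(\nu_\theta).
\]
By \eqref{eq:half} the right side exceeds $-e/2$. So $e=1$, and then $S(\ord_E)\le\frac1{(n+1)a}$. On the other hand, by \eqref{eq:fixed} some nonzero $h\in P_j$ vanishes on $E$. The subspaces $h^qP_{m-qj}$ show that $S(\ord_E)\ge\frac1{(n+1)j}$. We have proved:
\begin{equation}\label{eq:dichotomy}
\Gamma_x\text{ is reduced, and }\Gamma_x=0\text{ if }\deg\Gamma_x<d-j.
\end{equation}
In case (i), reducedness and \eqref{eq:fixed} give $\Gamma_x\le\dv x_0+\Phi_x$. Thus $\deg\Gamma_x<j+1\le d-j$, and $\Gamma_x=0$.

\smallskip\noindent\emph{Step 4: quadrics.} In case (ii), fix $x$. Choose $x'\in V\setminus\{0\}$ which vanishes on no component of $\Gamma_x$ other than fixed components of $V$. Let $\theta\in\fa_x$ and $\theta'\in\fa_{x'}$ be nonzero.

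Every element of $\fa_x$ is $\varphi\theta$, where $\varphi$ is a ratio of elements of $V$. So $\theta'\varphi=0$, and $\varphi[\theta',\theta]=[\theta',\varphi\theta]$ lies in $\fl$. Since $\dim\fa_x>\dim\fl$, this forces $[\theta',\theta]=0$. Thus $\theta$ and $\theta'$ span an affine space, for which $\nu\le\nu_\theta+\nu_{\theta'}$. If its rank were two, Lemma \ref{lem:leaves} and \eqref{eq:half} would give $2-c<1$, which is false.

Therefore $\xi_x=\xi_{x'}$ and $\Gamma_x=\Gamma_{x'}\le\dv x'+\Phi_{x'}$. A component of $\Gamma_x$ contained in $\dv x'$ is fixed in $V$, so it lies in $\Phi_{x'}$. Hence $\Gamma_x\le\Phi_{x'}$ has degree less than one, and $\Gamma_x=0$ by \eqref{eq:dichotomy}.

\smallskip
In both cases $\xi=\xi_x$ has no poles on the normal variety $Y$. It is therefore a derivation of $P$, of degree $-d$, with $\xi t=1$. Finally $a=d$, so Lemma \ref{lem:leaves} and \eqref{eq:half} give \eqref{eq:angle}.
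\end{proof}

Put $c_0=1-\frac{r-d}{nd}\in(0,1)$. It is the solution of $1-c=\frac{r-cd}{(n+1)d}$, and the left side is the larger one for $c<c_0$.

\begin{cor}\label{cor:pair}
If $(M,L,d)$ has enough sections, then $(M,cX)$ is K-stable for all rational $c\in(0,c_0)$, and $(M,c_0X)$ is K-semistable.
\end{cor}

\begin{proof}
If $(M,cX)$ is not K-stable, (F1) puts us in the setting of Theorem \ref{thm:cone}. Then \eqref{eq:angle} and $\lambda\le r-cd$ give $c\ge c_0$. The last assertion follows by letting $c\to c_0$ in $\beta$.
\end{proof}

\section{The case of the hypersurface $X$}

\begin{thm}\label{thm:criterion}
If $(M,L,d)$ has enough sections, then the general member of $|dL|$ is K-stable.
\end{thm}

\begin{proof}
By Kodaira vanishing the section ring of $X$ is $R/fR$. Suppose that $X$ is not K-stable. By (F1) and (F2) there is an integer-valued divisorial valuation $v$ on $X$ such that
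\[
\beta_X(v)=A_X(v)-(r-d)S(v)\le0
\]
and $Q=\gr_v(R/fR)$ is finitely generated. Fix bihomogeneous generators $\bar y_i$ of $Q$, of weights $w_i$. Fix bihomogeneous generators $\phi_l$ of their ideal of relations, of weights $\omega_l$ and degrees at most $m_0$.

Call a rational number $b>0$ \emph{admissible} if the $\bar y_i$ have homogeneous lifts $y_i\in R$ such that each $\phi_l(y)$ is a linear combination of monomials $y^\alpha f^q$ of the same degree with
\begin{equation}\label{eq:adm}
w\cdot\alpha+qb\ge\omega_l,\qquad\text{strictly if }q=0 .
\end{equation}
All large $b$ are admissible.

Let $b$ be admissible. The $y_i$ and $f$ generate $R$. Filter $R$ by giving them the weights $w_i$ and $b$. Let $P$ be the associated graded ring and $t$ the class of $f$. By \eqref{eq:adm}, $P/tP$ is a quotient of $Q$, so
\[
\dim R_m=\dim P_m\le\sum_{q\ge0}\dim(P/tP)_{m-qd}\le\sum_{q\ge0}\dim Q_{m-qd}=\dim R_m .
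\]
Hence $P/tP=Q$ and $t$ is not a zero divisor. So $P$ is a finitely generated domain, and the filtration comes from a divisorial valuation $u$ on $M$ with $u(f)=b$. We claim that
\begin{equation}\label{eq:lift}
(n+1)S(u)=nS(v)+b/d,\qquad A(u)=A_X(v)+b .
\end{equation}
The first formula holds because $P$ and $Q[t]$ have the same bigraded Hilbert function.

For the second, rescale so that $b$ is an integer, and let $\mathcal Y\to\mathbb A^1_z$ be the spectrum of the Rees algebra $\bigoplus z^{-\mu}F_u^\mu R$. The function $\tilde t=z^{-b}f$ cuts out the corresponding family for $v$. Since $Q$ is reduced, the map $(z,\tilde t)$ is smooth at the generic point $\eta$ of $\Spec Q$. Let $\Omega_M$ generate the canonical module of $R$. By the definition of $A(u)$, the form $z^{-A(u)}\Omega_M$ generates the relative canonical sheaf at the generic point of the central fibre. It has no other zeros or poles, so it also generates at $\eta$. The residue of $z^{-A(u)}\Omega_M/\tilde t$ is $z^{b-A(u)}\Omega_X$, and it generates the relative canonical sheaf of $\{\tilde t=0\}$ at $\eta$. Thus $A_X(v)=A(u)-b$.

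By \eqref{eq:lift} and the definition of $c_0$, we have $\beta_{M,c_0X}(u)=\beta_X(v)\le0$. By Corollary \ref{cor:pair} this number is zero. So Section \ref{sec:pair} applies to $u$, with $c=c_0$ and $B=0$. In particular \eqref{eq:b} and \eqref{eq:lift} give $b\ge dS(v)>0$.

For fixed lifts and fixed expressions of the $\phi_l(y)$, condition \eqref{eq:adm} is a finite set of lower bounds on $b$, all lying in $\frac1{m_0!}\mathbb Z$. As admissible numbers stay away from zero, there is a least one. Take $b$ to be this number.

Theorem \ref{thm:cone} gives a derivation $\xi$ of $P$ with $\xi t=1$. Replace it by its component of weight $-b$. It has negative degree, so it is locally nilpotent. Hence $P=(\ker\xi)[t]$, and $\ker\xi\simeq Q$ as bigraded rings. Choose new lifts $y_i'$ whose initial forms are the elements of $\ker\xi$ corresponding to the $\bar y_i$. Then $u(\phi_l(y'))>\omega_l$. The initial forms of the $y_i'$ and $f$ generate $P$, so $\phi_l(y')$ is a combination of monomials $y'^\alpha f^q$ for which \eqref{eq:adm} is strict. Thus $b$ can be lowered, a contradiction.
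\end{proof}

\section{Proofs of the lemmata}\label{sec:lemmata}

\begin{lem}\label{lem:lattice}
Let $u$ be a divisorial valuation centred on a smooth variety $Z$, with valuation ring $O$. There are a basis $\zeta_i$ of the $O$-module $T_Z\otimes O$ and numbers $b_i\ge0$ in the value group such that $\sum b_i=A(u)$ and $u(\zeta_i\varphi)\ge u(\varphi)-b_i$ for all rational functions $\varphi$.
\end{lem}

\begin{proof}
The forms with logarithmic poles along the divisor of $u$ form a free $O$-module. It contains $\Omega_Z\otimes O$ and every $d\varphi/\varphi$. The determinant of the inclusion of $\Omega_Z\otimes O$ has value $A(u)$. Diagonalize this inclusion and take the dual basis.
\end{proof}

In the rest of this section we keep the notation of Section \ref{sec:pair}. The next lemma is the only place where we use that $f$ is generic.

\begin{lem}\label{lem:derivations}
For $0<\tau<d$ there is a space $\fn$ of derivations of $P$, spanned by elements of degree zero and weight less than $-\tau$, with
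\[
\dim\fn\ge\dim P_d^{<d-\tau},\qquad\rk\fn\le r/\tau .
\]
\end{lem}

\begin{proof}
The derivations $\partial/\partial a_i$ extend to $\Bbbk$. They act on $R$ through the coefficients, because $M$ is defined over $\mathbb C$. For $g=\sum g_if_i\in R_d$ put $D_g=\sum g_i\,\partial/\partial a_i$. Then $D_gf=g$.

Let $\gamma(g)$ be the least $\gamma\ge0$ with $u(D_gh)\ge u(h)-\gamma$ for all $h\in R$. It is finite, since it is enough to test lifts of generators of $P$. The sets $\{\gamma\le\mu\}$ are $\Bbbk$-subspaces of $R_d$. If $\gamma(g)>0$, then $D_g$ induces a nonzero derivation $\theta_g$ of $P$, of degree zero and weight $-\gamma(g)$. It is $\Bbbk$-linear, because differentiating a scalar does not lower $u$.

For $\mu>0$, the map $g\mapsto\theta_g$ is linear and injective on $\{\gamma\le\mu\}/\{\gamma<\mu\}$. Let $\fn$ be spanned by the $\theta_g$ with $\gamma(g)>\tau$. Its dimension is the codimension of $\{\gamma\le\tau\}$. If $\gamma(g)\le\tau$, then $u(g)=u(D_gf)\ge d-\tau$. This proves the first inequality.

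Suppose that $\theta_{g_1},\dots,\theta_{g_p}$ are independent over the function field. Choose $h_l\in R_{m_l}$ whose initial forms $\bar h_l$ satisfy $\det(\theta_{g_i}\bar h_l)\ne0$. Choose $h_0\in R_1$ defined over $\mathbb C$ with $u(h_0)=0$, and put $\varphi_l=h_l/h_0^{m_l}$. Then
\[
u\big(\det(D_{g_i}\varphi_l/\varphi_l)\big)=-\sum\gamma(g_i).
\]
All these data are defined over the function field of a smooth complex variety $T$, finite over $\mathbb C(a_1,a_2,\dots)$. There $u$ is a divisorial valuation on $M\times T$ with the same log discrepancy. Its centre dominates $T$, so the vector fields $D_{g_i}$ are regular at the generic point of the centre. Expanding them in the basis of Lemma \ref{lem:lattice} shows that the determinant has value at least $-A(u)$. Hence $p\tau\le A(u)\le r$.
\end{proof}

\begin{lem}\label{lem:aut}
$\dim\fl\le n(n+2)/2$.
\end{lem}

\begin{proof}
The algebra $\fl$ acts faithfully on $(M_0,\Delta_0)$, and nilpotently on each $P_m$. Realize a K-polystable degeneration of $(M_0,\Delta_0)$ as a limit under a one-parameter subgroup, in the embedding given by some $P_m$. The conjugates of $\fl$ converge to a Lie algebra of nilpotent matrices, of the same dimension, which acts faithfully on the limit pair. The automorphism group $H$ of that pair is reductive, so $\dim\fl\le\frac12\dim H$. A maximal compact subgroup of $H$ acts on the smooth locus with orbits of real dimension at most $2n$ and with stabilizers contained in $U(n)$. Thus $\dim H\le n^2+2n$.
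\end{proof}

\begin{lem}\label{lem:slope}
Let $\fa$ be a space of negative derivations with $\dim\fa/\rk\fa\ge(n+2)(n+3)/2$. Suppose that no subspace has a larger ratio. Then $\mu_{\min}(\cN_\fa)\ge2\rho$.
\end{lem}

\begin{proof}
We first show, following \cite{XZ}, that $\mu_{\min}(T_{M_0})\ge\rho$. If $T_{M_0}$ is semistable, its slope is $r/n\ge\rho$. Otherwise let $\cF\ne T_{M_0}$ be a term of the Harder--Narasimhan filtration with $\mu_{\min}(\cF)>0$. It is an algebraically integrable foliation \cite{BM,KST}, of corank $e>0$.

We have $A\ge\lambda S$ on $M_0$. Fix a positive rational $\lambda'<\lambda$. Let $h\in P_{m'}$ be the product of a basis of $P_m$ compatible with $\hn$. By \cite{BJ}, the pair $(M_0,\frac{\lambda'}{m'}\dv h)$ is log canonical for large divisible $m$. Multiply a power $h^q$ by a general section, so that the total degree is $qm'r/\lambda'$. Theorem \ref{thm:XZ}(2) applies to the product and gives $\lambda'\hn(h)/m'\le\deg(T_{M_0}/\cF)$. Letting $m\to\infty$ and $\lambda'\to\lambda$, Theorem \ref{thm:XZ}(1) yields
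\[
\deg(T_{M_0}/\cF)\ge\rho e .
\]
So the largest term with positive slopes must be $T_{M_0}$ itself. Taking for $\cF$ the penultimate term proves the claim.

Now let $\cE$ be the last Harder--Narasimhan quotient of $\cN_\fa$, of rank $p$ and slope $\mu$. By the hypothesis on subspaces, the image $\fa'$ of $\fa$ in $H^0(\cE)$ satisfies
\[
\dim\fa'\ge p\,\frac{(n+2)(n+3)}2=p\binom{n+2}2+p(n+2).
\]
Outside a subset of codimension two, filter the trivial bundle $\fa'\otimes\cO$ by the kernels of the jet maps. The $q$-th graded piece embeds in $\Sym^q\Omega_{M_0}\otimes\cE$. If its rank is $p_q$, its degree is therefore at most $p_q(\mu-q\rho)$. These degrees add up to zero, so $\mu\sum p_q\ge\rho\sum qp_q$. Finally $p_0\le p$, $p_1\le pn$ and $\sum_{q\ge3}p_q\ge p(n+2)$. Hence $\sum(q-2)p_q\ge0$.
\end{proof}

\begin{lem}\label{lem:leaves}
Let $\fa$ be affine of rank $p\ge1$. Then $p-c\le\lambda S(\nu_\fa)$. If $\mu=\mu_{\min}(\cN_\fa)>0$, then also $\lambda S(\nu_\fa)\le p\rho/\mu$.
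\end{lem}

\begin{proof}
Let $K$ be the field of $\fa$-invariant rational functions on $Y$. By the local slice theorem, $P\subset K[y_1,\dots,y_p]$, where $\fa$ spans over $K$ the space of the $\partial/\partial y_i$. So $\nu_\fa$ is the degree in $y$, and $w=-\nu_\fa$ is the order along the hyperplane at infinity. The form $\Omega$ is invariant under the unipotent group $\exp\fa$. It is therefore the wedge product of a top form of $K$ with $dy_1\wedge\dots\wedge dy_p$, and $A(w)=-p$. Also $w(t)\ge-1$ and $w(\sigma)=0$. The first inequality now follows from \eqref{eq:star}.

Since $\fa$ is commutative, the expression $\theta_1\cdots\theta_qh$ is symmetric in the $\theta_i$. It respects linear relations over the function field in the first argument, hence in all of them. So a local section $h$ of $\cO(mL_0)$ defines a local section $\partial^qh$ of
\[
\mathcal H_q=\mathcal Hom(\Sym^q\cN_\fa,\cO(mL_0)),\qquad\mu_{\max}(\mathcal H_q)\le m-q\mu .
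\]
In particular $\nu_\fa\le m/\mu$ on $P_m$. This settles the case $p=n$.

Suppose $p<n$, and let $g:M_0\dashrightarrow W$ be the rational quotient by $\exp\fa$. Choose the smooth model $W$ so high that no prime divisor of $M_0$ is mapped into codimension two. Then pull-back by $g$ preserves slopes of torsion-free sheaves. Given $h\in P_m$, let $\cE\subset\cE_m$ be a subsheaf containing $h$ with $\mu_{\min}(\cE)\ge\hn(h)$.

The local sections of $\cE$ are polynomials on the general orbit. Let $q\ge\nu_\fa(h)$ be their largest degree. Their $q$-th derivatives are constant on the orbits. Hence the kernel of $\partial^q:g^*\cE\to\mathcal H_q$ is generically the pull-back of a saturated subsheaf $\cE'\subsetneq\cE$. Outside codimension two, $g^*(\cE/\cE')$ embeds in $\mathcal H_q$, and so
\[
\hn(h)\le\mu(\cE/\cE')\le m-\mu\,\nu_\fa(h).
\]
Average this over a basis compatible with both filtrations. Theorem \ref{thm:XZ}(1) gives $\mu S(\nu_\fa)\le1-\frac{n-p}n=\frac pn$.
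\end{proof}

\begin{lem}\label{lem:poles}
Let $\theta$ be a negative derivation with $\theta t\ne0$ and $\theta^2t=0$. Let $\Gamma$ be the polar divisor of $\theta/\theta t$ on $Y$, and suppose that $a=d-\deg\Gamma>0$. Then $S(\nu_\theta)\le\frac1{(n+1)a}$. Every component $E$ of $\Gamma$, of multiplicity $e$, satisfies
\[
1-e\ge\lambda S(\ord_E)-e\lambda S(\nu_\theta).
\]
\end{lem}

\begin{proof}
The zero divisor of $\theta$ on $Y$ is $Z=\dv(\theta t)-\Gamma$, of degree $a$. Let $E$ be any component of $\dv(\theta t)$, with local equation $z$, and let $o\ge0$ be its multiplicity in $Z$. The vector field $z^{-o}\theta$ is regular and nonzero at the generic point of $E$. It kills $\theta t$, so it is tangent to $E$. Therefore
\begin{equation}\label{eq:order}
\ord_E(\theta^qh)\ge\ord_E(h)+qo .
\end{equation}
Thus $\theta^q$ embeds $P_m/\{\nu_\theta<q\}$ in $H^0(M_0,mL_0-qZ)$. By the Khovanskii--Teissier inequality, the volume of $L_0-\alpha Z$ is at most $\max(0,1-\alpha a)^nL_0^n$. Integrating over $\alpha\ge0$ gives the first assertion.

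Now let $E\subset\Gamma$, so that $\ord_E(\theta t)=o+e$. Define
\[
w(h)=\min_q\big(\ord_E(\theta^qh)-q(o+e)\big).
\]
Let $\tilde w$ be the monomial extension of $\ord_E$ to $\mathbb A^1_\varepsilon\times Y$ with $\tilde w(\varepsilon)=-(o+e)$. Then $w$ is the restriction of $\tilde w$ along the action map $\exp(\varepsilon\theta)$. So $w$ is a homogeneous valuation, divisorial or trivial. We have $w(t)=0$ and $w(\sigma)\ge0$. By \eqref{eq:order}, $w\ge\ord_E-e\nu_\theta$, whence $S(w)\ge S(\ord_E)-eS(\nu_\theta)$. In view of \eqref{eq:star}, it remains to see that $A(w)\le1-e$.

The pull-back of $\Omega$ under the action is $\Omega+d\varepsilon\wedge\iota_\theta\Omega$. Write it in a logarithmic frame for $\{z\varepsilon=0\}$. One of its coefficients has value $(o+1)-(o+e)=1-e$. On the other hand $\Omega=\psi\bigwedge d\varphi_i/\varphi_i$ with $w(\psi)=A(w)$, and in that frame each $d\varphi_i/\varphi_i$ pulls back to a form whose coefficients have $\tilde w\ge0$. So every coefficient has value at least $A(w)$.
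\end{proof}

\section{Applications and examples}

It remains to count sections. Let $u$ be as in Definition \ref{defn:enough}, with valuation ring $O$ and residue field $\kappa$. Let $\zeta_i$, $b_i$ be as in Lemma \ref{lem:lattice}, and let $z_i$ be the dual basis of $\Omega_M\otimes O$. Give $z_i$ the weight $b_i$. We write $\mathbf p\in M(O)$ for the tautological point, and trivialize $L$ at the centre of $u$.

\begin{lem}\label{lem:count}
Suppose that $h_1,\dots,h_e\in R_j\otimes O$ vanish to order at least $q$ along $\mathbf p$. Reduce their Taylor terms of order $q$ to $\kappa[z]$, and discard the monomials of weight at least $\tau$. If the resulting polynomials are linearly independent, then $\dim R_j/F_u^\tau R_j\ge e$.
\end{lem}

\begin{proof}
Otherwise some combination $h=\sum c_lh_l$, with $c_l\in O$ not all in the maximal ideal, lies in $F^\tau_uR_j\otimes O$. Its Taylor term of order $q$ has a unit coefficient at some monomial $z^\alpha$ of weight less than $\tau$. Choose $\pi_i\in O$ with $u(\pi_i)=b_i$. Apply $\prod(\pi_i\zeta_i)^{\alpha_i}$ to the first tensor factor of $h$, and evaluate at $\mathbf p$. These operators do not lower $u$, so the result has value at least $\tau$. But it equals $\alpha!\,\pi^\alpha$ times a unit, a contradiction.
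\end{proof}

\subsection{Complete intersections in a K-semistable manifold}

\begin{proof}[Proof of Theorem \ref{thm:bertini}]
We show that $(M,L,d)$ has enough sections for $d\ge9$, with $j=4$ and $\tau=d/2$. Since $X$ is smooth and contains the centre of $u$, some $\zeta_if$ is a unit. So we may assume $b_n\ge d$, and then $b_1+\dots+b_{n-1}\le r-d\le n+1-d$.

As $L$ is very ample, every quartic monomial in the $z_i$ is the leading Taylor term of an element of $R_4\otimes O$. The quartic monomials in $z_1,\dots,z_{n-1}$ have average weight at most $4(n+1-d)/(n-1)$. By Markov's inequality and Lemma \ref{lem:count},
\begin{align*}
\dim R_4/F_u^{\tau}R_4&\ge\binom{n+2}4\left(1-\frac{8(n+1-d)}{d(n-1)}\right)\\
&=\frac{n(n+1)(n+2)}{24d}\big((d-8)n+7d-8\big).
\end{align*}
For $n\ge d\ge9$ we have $n\big((d-8)n+7d-8\big)\ge n(n+55)\ge48(n+2)$. So the right side is at least $\frac{2(n+1)}d(n+2)^2\ge\frac r\tau(n+2)^2$.

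By Theorem \ref{thm:criterion}, the general member of $|d_1L|$ is K-stable. It satisfies the hypotheses on $M$, with $r-d_1$ in place of $r$, and its sections extend to $M$. We conclude by induction on $s$ and (F3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:angle}]
For $c\ge c_0$ we have $\beta(\ord_X)=1-c-\frac{r-cd}{(n+1)d}\le0$. By Corollary \ref{cor:pair}, (F3) and the openness of K-semistability \cite{BLX}, the general pair is K-stable at $c_0/2$ and K-semistable at $0$ and at $c_0$. Since $\beta$ is affine in $c$, the pair is K-stable on all of $(0,c_0)$.
\end{proof}

\subsection{Complete intersections in Grassmannians}

Put $m=N-k\ge k$. In a Grassmannian the Pl\"ucker coordinates already have Taylor terms of high order, namely the minors of a $k\times m$ matrix. This is what allows small degrees.

\begin{lem}\label{lem:average}
Let $\cP$ be a $GL_k\times GL_m$-invariant space of forms of degree $q$ on complex $k\times m$ matrices. Give any basis of the linear forms nonnegative weights of sum at most $N$. The forms in $\cP$ all of whose monomials have weight at least $\tau$ span a subspace of dimension at most $\frac{qN}{\tau km}\dim\cP$.
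\end{lem}

\begin{proof}
By Gram--Schmidt we may take the basis orthonormal without changing the filtration. Let $H$ be the Hermitian operator which multiplies each basis vector by its weight, and let $H_q$ be the induced operator on forms of degree $q$. The trace of the compression of $H_q$ to $\cP$ is linear in $H$ and invariant under $U(k)\times U(m)$. By Schur's lemma it equals $q\dim\cP\cdot\operatorname{tr}H/km$. The Hermitian form of $H_q$ is nonnegative, and it is at least $\tau$ on unit vectors of the subspace in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grass}]
Order the degrees so that $d_1\ge\dots\ge d_s$. Let $M$ be a general intersection of the first $s-1$ hypersurfaces. It is K-semistable by induction, since $G(k,N)$ is K\"ahler--Einstein. Put $d=d_s$, and take $\tau=2/3$ if $d=2$ and $\tau=d/2$ otherwise. By Theorem \ref{thm:criterion} and (F3), it suffices to show that $(M,L,d)$ has enough sections.

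Choose a basis of $O^N$ in which $\mathbf p$ is the origin of the standard chart of $k\times m$ matrices. For $j=1$, let $\cP$ be the span of the $q\times q$ minors. For $j=2$, take $q=4$ and let $\cP$ be the span of the products of two $2\times2$ minors. In either case $\cP$ gives elements of $R_j\otimes O$ that vanish to order $q$ along $\mathbf p$.

Over $\kappa$, lift the $z_i$ to linear forms on matrices. Complete them to a basis by $s-1$ equations of the tangent space of $M$, and give these the weight $\tau$. The total weight is at most
\[
r+(s-1)\tau\le r+d_1+\dots+d_{s-1}=N .
\]
Monomials of weight less than $\tau$ involve only the $z_i$. Embed $\kappa$ in $\mathbb C$ and apply Lemmata \ref{lem:average} and \ref{lem:count}. Since $r\le N$ and $n\le km$, there are enough sections as soon as
\begin{equation}\label{eq:grass}
\dim\cP\cdot\left(1-\frac{qN}{\tau km}\right)\ge\frac N\tau\,(km+2)^2 .
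\end{equation}

(a) Take $j=1$ and $q=5$. As $N\le2m$ and $\tau\ge2/3$, inequality \eqref{eq:grass} follows from
\[
\binom k5\binom m5\left(1-\frac{15}k\right)\ge3m(km+2)^2 .
\]
After division by $k^2m^3$, the left side increases and the right side decreases with $k,m\ge17$. For $k=m=17$ the inequality reads $4504864\ge4318731$.

(b) By (a), only finitely many $k$ remain, so we fix $k$ and let $N\to\infty$. Take $q=4$. Then $\dim\cP\ge\binom m4$ has order $N^4$, while the right side of \eqref{eq:grass} is $O(N^3)$. The factor in parentheses tends to $1-4/(\tau k)$. This is positive in each of the following cases, which cover the statement:
\begin{itemize}
\item $j=1$, $k\ge7$ and $\tau\ge2/3$;
\item $j=1$, $k\ge4$ and $d\ge3$, so that $\tau\ge3/2$;
\item $j=2$, $k\ge2$ and $d\ge5$, so that $\tau\ge5/2$.
\end{itemize}
Inequality \eqref{eq:grass} only improves when $\tau$ grows, so the bound on $N$ does not depend on the degrees.
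\end{proof}

\begin{rem}\label{rem:linear}
Theorem \ref{thm:bertini} fails in degree one: a hyperplane section of $G(2,5)$ has non-reductive automorphism group, so it is not K\"ahler--Einstein. For large Grassmannians the count above remains favourable when $d=1$. What breaks down is the proof that $\Gamma_x=0$, which uses that an equation can be deformed by products of sections of lower degree. We leave open the K-stability of general linear sections, for which \cite{ADV} gives evidence.
\end{rem}

\begin{thebibliography}{99}\small
\bibitem{AZ} H. Abban, Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022).
\bibitem{ABHX} J. Alper, H. Blum, D. Halpern-Leistner, C. Xu, \emph{Reductivity of the automorphism group of K-polystable Fano varieties}, Invent. Math. 222 (2020).
\bibitem{ADV} C. Arezzo, A. Della Vedova, \emph{On the K-stability of complete intersections in polarized manifolds}, arXiv:0810.1473.
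\bibitem{AGP} C. Arezzo, A. Ghigi, G. P. Pirola, \emph{Symmetries, quotients and K\"ahler--Einstein metrics}, J. Reine Angew. Math. 591 (2006).
\bibitem{BJ} H. Blum, M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).
\bibitem{BL} H. Blum, Y. Liu, \emph{Openness of uniform K-stability in families of $\mathbb Q$-Fano varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem{BLX} H. Blum, Y. Liu, C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).
\bibitem{BX} H. Blum, C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).
\bibitem{BM} F. Bogomolov, M. McQuillan, \emph{Rational curves on foliated varieties}, in: Foliation theory in algebraic geometry, Springer, 2016.
\bibitem{CDG} L. Campo, K. DeVleming, T. Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.
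\bibitem{CDS} X. Chen, S. Donaldson, S. Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds I--III}, J. Amer. Math. Soc. 28 (2015).
\bibitem{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).
\bibitem{Fu} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. 751 (2019).
\bibitem{KST} S. Kebekus, L. Sol\'a Conde, M. Toma, \emph{Rationally connected foliations after Bogomolov and McQuillan}, J. Algebraic Geom. 16 (2007).
\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{La} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).
\bibitem{Li} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017).
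\bibitem{LS} C. Li, S. Sun, \emph{Conical K\"ahler--Einstein metrics revisited}, Comm. Math. Phys. 331 (2014).
\bibitem{LWX} C. Li, X. Wang, C. Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. 34 (2021).
\bibitem{LXZ} Y. Liu, C. Xu, Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022).
\bibitem{T15} G. Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. 68 (2015).
\bibitem{V} C. Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. 44 (1996).
\bibitem{XZ} C. Xu, Z. Zhuang, \emph{Polystability of the tangent sheaf of K-semistable Fano varieties}, arXiv:2612.20209.
\bibitem{ZZ} K. Zhang, C. Zhou, \emph{Delta invariants of projective bundles and projective cones of Fano type}, arXiv:2003.06839.
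\end{thebibliography}

\end{document}
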